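\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\E{\mathbb E}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\P{\mathbb P}
\def\T{\mathcal T}
\def\ud{\mathrm{d}}
\def\vt{\vartheta}
\DeclareMathOperator{\supp}{supp}

\title{Uniqueness of equilibria in Dynkin games with ghosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two players compete to stop first, and neither knows whether the other exists. Their payoffs are general continuous processes, which may differ and may involve private costs. Assuming that the single-player values are comparable and that one player prefers to wait at time zero, we prove uniqueness among all randomised stopping times. With atomless private costs there is at most one Nash equilibrium. With known costs the equilibrium payoffs are monotone in the prior beliefs, and unique outside countably many lines of beliefs. Neither these lines nor the comparability assumption can be dispensed with.
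\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
In the stopping games that originate with Dynkin \cite{D}, each player observes a stochastic process and decides when to end the game. In the zero-sum case all equilibria yield the same payoff, and a value exists in great generality even under asymmetric information \cite{DMP}. Nonzero-sum games often have many equilibria with different payoffs. Preemption games, which reward the first player to stop, are a standard example: see \cite{FT}, \cite{RS} and the families of equilibria recently constructed in \cite{CO}. A formula for one equilibrium predicts little unless the other equilibria are under control.

De Angelis and Ekstr\"om \cite{DE} introduced a preemption game in which each player's rival may be a \emph{ghost}, that is, may not exist. For a payoff common to both players they found an explicit equilibrium in randomised stopping times. Ekstr\"om and Wang \cite{EW} allowed for different payoffs and for consolation. They proved a verification theorem, solved several cases, and observed that their explicit method fails for most asymmetric games. Ghosts also appear in the controller-and-stopper games of \cite{ELO} and \cite{EMO}. Earlier, Lambrecht and Perraudin \cite{LP} had studied threshold equilibria of a real option game with private investment costs. All these papers construct particular equilibria.

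Uniqueness is well understood when payoffs are deterministic. The game is then essentially a first-price auction, for which we refer to \cite{Le1}, \cite{Le2}, \cite{LiP} and \cite{MR}; see also \cite{BM} for a symmetric preemption game with secret arrivals. For stochastic payoffs, Kwon and Palczewski \cite{KP} prove uniqueness within a class of symmetric equilibria of an exit game driven by a one-dimensional diffusion. The auction proofs compare solutions of ordinary differential equations for the bids. No such equations are available when two different payoffs are driven by several sources of noise and the players may react to the whole history. To our knowledge, uniqueness among all randomised stopping times has not been established even for the game in \cite{DE}.

\subsection*{Our contribution}
We prove uniqueness for two-player ghost games with general continuous payoff processes in a continuous filtration. The payoffs need not be Markovian, smooth or equal, and no form is imposed on the strategies. Player $i$ is present with probability $p_i\in(0,1)$ and may have a private cost. We assume that the players' single-player values are within a constant factor of each other, and that at least one player prefers to wait at time zero. The main results are the following.
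\begin{itemize}
\item If the costs have atomless distributions and are strictly discounted, there is at most one Nash equilibrium, and it is pure (Theorem~\ref{thm:private}).
\item If the costs are known, as in \cite{DE} and \cite{EW}, all equilibria give Player $i$ the same payoff unless $p_i$ belongs to a countable set. Equilibrium payoffs do not increase when $p_1$ and $p_2$ both increase. As $(p_1,p_2)\to(1,1)$ they have a limit, which does not depend on the relative speed at which the two ghosts vanish (Theorem~\ref{thm:known}).
\end{itemize}
Two examples show that the exceptional values of $p_i$ do occur, and that without comparability there may be a continuum of equilibrium payoffs for every $(p_1,p_2)$. Our theorems are not existence results, and we do not address existence beyond the cases solved in the papers above.

Both theorems follow from a comparison principle for two arbitrary equilibria (Theorem~\ref{thm:comp}). As in auction theory \cite{Le1,MR}, we follow the ratios of the players' survival probabilities in the two equilibria. The difficulty in the stochastic case is that the two players weigh the future with different probability measures, so their optimality conditions cannot be added. We multiply them instead, which leads to the supermartingale of Proposition~\ref{prop:Theta}.

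Section~\ref{sec:setup} describes the game. In Section~\ref{sec:obs} we collect properties shared by all equilibria. The comparison principle is proved in Section~\ref{sec:comp} and the uniqueness theorems in Section~\ref{sec:NE}, which also contains the two examples. Section~\ref{sec:real} applies the results to real options with stochastic drift and volatility.

\section{Set-up}\label{sec:setup}

Let $(\Omega,\F,(\F_t)_{t\ge0},\P)$ satisfy the usual conditions, with $\F_0$ trivial. We suppose that all martingales are continuous, as in a Brownian filtration of any dimension. Every stopping time is then predictable. The set of stopping times with values in $[0,\infty]$ is denoted by $\T$. For $i=1,2$ we are given:
\begin{itemize}
\item[(a)] continuous adapted processes $L^i$ and $D^i$ which tend to $L^i_\infty=D^i_\infty=0$, such that $\E[\sup_t|L^i_t|]<\infty$ and $D^i$ is non-increasing;
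\item[(b)] a number $p_i\in(0,1)$;
\item[(c)] a probability measure $\mu_i$ whose support is a compact interval $[\theta_i^-,\theta_i^+]$.
\end{itemize}
Player $i$ is present with probability $p_i$, and in that case she has a cost $\theta$ drawn from $\mu_i$. Presence and cost are private information, independent across players and independent of $\F_\infty$. We say that the cost is \emph{known} if $\theta_i^-=\theta_i^+$. An absent player never stops. If Player $i$ stops first, at time $t$, she receives
\[
G^i_t(\theta):=L^i_t-\theta D^i_t
\]
and her rival receives nothing. In a tie each player receives half of her payoff.

\begin{definition}{\bf (Strategies.)}
A strategy of Player $i$ is a family of stopping times $\tau^i(\theta,z)$, indexed by her cost $\theta$ and by a private uniform random number $z\in(0,1)$, such that $\{\tau^i\le t\}$ is $\mathcal B(\mathbb R^2)\otimes\F_t$-measurable for each $t$. We associate with it the process
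\[
\Gamma^i_t:=\iint 1_{\{\tau^i(\theta,z)\le t\}}\,\ud z\,\mu_i(\ud\theta),\qquad \Gamma^i_{0-}:=0.
\]
\end{definition}

With $j=3-i$, the expected payoff of Player $i$ when she has cost $\theta$ and uses $\tau\in\T$ is
\[
J_i(\tau;\theta):=\E\Big[G^i_\tau(\theta)\Big(1-\tfrac{p_j}2\big(\Gamma^j_{\tau-}+\Gamma^j_\tau\big)\Big)\Big].
\]

\begin{definition}{\bf (Nash equilibrium.)}
A pair of strategies is a Nash equilibrium if, for $i=1,2$ and almost every $(\theta,z)$, the time $\tau^i(\theta,z)$ maximises $J_i(\,\cdot\,;\theta)$ over $\T$. The equilibrium payoffs are $\pi_i(\theta):=\sup_{\tau\in\T}J_i(\tau;\theta)$.
\end{definition}

We use the following facts about optimal stopping, see \cite[Appendix D]{KS}. Let $Z$ be adapted and continuous on $[0,\infty]$, with $\E[\sup_t|Z_t|]<\infty$. In our filtration its Snell envelope $Y$ is a continuous supermartingale of class (D). A time $\tau$ is optimal if and only if $Y$ is a martingale on $[0,\tau]$ and $Y_\tau=Z_\tau$. The largest optimal time is the time at which the increasing part of $Y$ starts to grow.

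Let $V^i(\theta)$ be the Snell envelope of $G^i(\theta)$, that is, the single-player value. Let $\hat\tau_i$ be the largest optimal time for $G^i(\theta_i^+)$. The next assumption is in force throughout.

\begin{assumption}\label{ass}
\begin{itemize}
\item[(i)] {\em (Comparability.)} We have $V^i_t(\theta^+_i)>0$ for $t<\infty$, and there is a constant $K$ such that
\[
V^i_t(\theta_i^-)\le K\,V^j_t(\theta_j^+)\qquad\text{for all $i,j\in\{1,2\}$ and $t\le\hat\tau_1\wedge\hat\tau_2$.}
\]
\item[(ii)] {\em (No initial rush.)} For at least one $i$ we have $G^i_0(\theta)<(1-p_{3-i})V^i_0(\theta)$ for all $\theta\in[\theta_i^-,\theta_i^+]$.
\end{itemize}
\end{assumption}

\begin{remark}
The game in \cite{DE} has $L^1_t=L^2_t=e^{-rt}g(X_t)$ and $D^1=D^2=0$, and its $p_i$ is our $p_{3-i}$. There (i) holds with $K=1$, and (ii) says that the game starts in the interior of the no-action region. We use (ii) only to exclude ties at time zero.
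\end{remark}

\section{Some observations on equilibria}\label{sec:obs}

Fix an equilibrium. Put $a:=1/(1-p_1)$ and $b:=1/(1-p_2)$, and define the normalised survival processes
\[
A_t:=a(1-p_1\Gamma^1_t),\qquad B_t:=b(1-p_2\Gamma^2_t).
\]
They decrease from $a$ and $b$ and never fall below $1$. We state everything for Player 1 and write $G,D,V$ for $G^1,D^1,V^1$; the same statements hold for Player 2. With $\tilde B_t:=(B_{t-}+B_t)/2$ we have $bJ_1(\tau;\theta)=\E[G_\tau(\theta)\tilde B_\tau]$.

\subsection{Ties and the order of stopping}

\begin{lemma}\label{lem:ties}
We have $b\pi_1(\theta)=\sup_{\tau\in\T}\E[G_\tau(\theta)B_{\tau-}]$, and $A$ and $B$ have no common jumps.
\end{lemma}

\begin{proof}
Since $B\ge1$, from any time $\tau$ onwards Player 1 can secure $V_\tau(\theta)$ in these units. Hence $b\pi_1\ge V_0$, and a best reply $\tau$ satisfies $G_\tau>0$ on $\{\tau<\infty\}$. In particular the inequality `$\le$' holds.

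A stopping time $\tau>0$ is announced by a sequence $\tau_n$, and $\E[G_{\tau_n}\tilde B_{\tau_n}]\to\E[G_\tau B_{\tau-}]$. This gives `$\ge$' for such $\tau$. Now let $\tau=0$. For the player named in Assumption~\ref{ass}(ii), winning outright at time zero yields less than she can secure. So the formula holds for her, and she does not stop at time zero. Her rival therefore faces no tie at time zero, and the formula holds for him as well.

A best reply $\tau$ thus satisfies $\E[G_\tau(B_{\tau-}-\tilde B_\tau)]\le0$, so that $B$ does not jump at $\tau$. Integrating over $(\theta,z)$ proves the last claim.
\end{proof}

For a \emph{rank} $q\in[1,a]$ let $\theta(q)$ be the quantile of $\mu_1$ at level $(a-q)/(a-1)$, and let
\[
\tau(q):=\inf\{t\ge0:A_t\le q\}.
\]
The function $\theta(\cdot)$ is continuous and non-increasing, with $\theta(1)=\theta_1^+$. It is strictly decreasing if $\mu_1$ has no atoms.

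\begin{lemma}\label{lem:rank}
For almost every $q$, the time $\tau(q)$ is a best reply for the cost $\theta(q)$.
\end{lemma}

\begin{proof}
Fix $\omega$ and let $q$ be uniform on $(1,a)$. The pairs $(\theta(q),\tau(q))$ and $(\theta,\tau^1(\theta,z))$ have the same marginal laws, and the first pair is comonotone. Since $t\mapsto D_t\tilde B_t$ is non-increasing, the rearrangement inequality shows that the first pair gives the smaller mean of $\theta D_\tau\tilde B_\tau$. The mean of $L^1_\tau\tilde B_\tau$ is the same for both. Taking expectations, the times $\tau(q)$ earn on average at least $\int\pi_1\,\ud\mu_1$. None earns more than $\pi_1(\theta(q))$, and the claim follows.
\end{proof}

\subsection{Removing the jumps}\label{sec:clock}
Let $(A,B)$ and $(A',B')$ come from two equilibria, possibly for different probabilities $(p_1,p_2)$ and $(p_1',p_2')$. Primes always refer to the second equilibrium. We stretch the jumps out in time, as is done in singular control \cite{KM}. Let
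\[
C_t:=t+(a-A_t)+(b-B_t)+(a'-A'_t)+(b'-B'_t),\qquad \gamma_s:=\inf\{t\ge 0:C_t>s\}.
\]
The time change $\gamma$ is continuous, so all martingales of the filtration $(\F_{\gamma_s})$ are continuous. It is constant on the bounded intervals $[C_{t-},C_t]$, which we call \emph{pauses} when they are non-degenerate. We compose all processes with $\gamma$, except that during each pause we interpolate $A,B,A',B'$ linearly.

If $\zeta$ is a stopping time in the new clock, then $\gamma_\zeta$ is one in the old clock, and the new $B_\zeta$ is at most the old $B_{\gamma_\zeta-}$. Conversely, each old $\tau$ gives the new stopping time $C_{\tau-}$, at which the new $B$ equals the old $B_{\tau-}$. By Lemma~\ref{lem:ties} the value of stopping $G(\theta)B$ in the new clock is therefore $b\pi_1(\theta)$. Since there are no common jumps, Lemma~\ref{lem:rank} remains true in the new clock. As $q_n\downarrow q$ we have $\tau(q_n)\uparrow\tau(q)$, so by continuity it extends to every $q\in[1,a)$.

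\emph{From now on we use the new clock}, which we again call $t$. Thus $A,B,A',B'$ are continuous, with $A_0=a$, $B_0=b$, $A_0'=a'$ and $B'_0=b'$. If $Y(\theta)$ denotes the Snell envelope of $G(\theta)B$, then
\begin{equation}\label{eq:opt}
Y_0(\theta)=b\pi_1(\theta),\qquad\text{and $\tau(q)$ is optimal for $G(\theta(q))B$ for all $q\in[1,a)$.}
\end{equation}
Because $DB$ is non-increasing and $1\le B\le b$, we also have
\begin{equation}\label{eq:bounds}
V(\theta)\le Y(\theta)\le bV(\theta),\qquad 0\le Y(\theta)-Y(\tilde\theta)\le(\tilde\theta-\theta)DB\quad\text{for $\theta\le\tilde\theta$}.
\end{equation}
We choose a version of $Y$ that is continuous in $(\theta,t)$. The second bound also holds for $V$, with $B$ replaced by $1$.

\subsection{The value of the marginal player}
The lowest cost still in the game at time $t$, and the corresponding value, are
\[
\vt_t:=\theta(A_t),\qquad N_t:=Y_t(\vt_t).
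\]
The process $\vt$ is continuous and non-decreasing. The process $N$ is continuous, strictly positive and of class (D), and it tends to zero. Let $T_1:=\inf\{t:A_t=1\}$, and define $T_2$ likewise from $B$.

\begin{proposition}\label{prop:N}
\begin{itemize}
\item[(i)] $N\ge G(\vt)B$, with equality on $\supp\ud A$.
\item[(ii)] $\ud N=\ud\M-\ud\Lambda-DB\,\ud\vt$, where $\M$ is a uniformly integrable martingale and $\Lambda$ is non-decreasing and constant on $[0,T_1]$.
\item[(iii)] $Y(\theta_1^+)$ is a martingale on $[0,T_1]$, and $T_1\le\hat\tau_1$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:opt} equality holds at the finite times $\tau(q)$ with $q\in(1,a)$ rational. These times are dense in $\supp\ud A$.

(ii) Take ranks $a=q_0>\dots>q_n=1$. Put $\tau_k=\tau(q_k)$, $\theta_k=\theta(q_k)$, $\delta_k=\theta_{k+1}-\theta_k$ and $\delta=\max_k\delta_k$. Let $N^n$ equal $Y(\theta_k)$ on $[\tau_{k-1},\tau_k)$ for $k<n$, and $Y(\theta_n)$ from $\tau_{n-1}$ on. By \eqref{eq:opt},
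\[
N^n_t+\sum_{1\le k<n}\Delta_k1_{\{\tau_k\le t\}},\qquad\text{where }\Delta_k:=Y_{\tau_k}(\theta_k)-Y_{\tau_k}(\theta_{k+1}),
\]
is a supermartingale, and a martingale on $[0,T_1]$. Moreover,
\[
\delta_k\E\big[(DB)_{\tau_{k+1}}\,\big|\,\F_{\tau_k}\big]\le\Delta_k\le\delta_k(DB)_{\tau_k}.
\]
The upper bound is \eqref{eq:bounds}, and the lower bound follows by using $\tau_{k+1}$ with the cost $\theta_k$. The expected gaps between these bounds sum to at most $\delta D_0b$. As $\delta\to0$, therefore, the process above converges to $N+\int DB\,\ud\vt$, uniformly in $t$ and in $L^1$. The Doob--Meyer decomposition of the limit gives (ii).

(iii) The first claim is \eqref{eq:opt} with $q=1$. For the second, omit the argument $\theta_1^+$ and write $\hat\tau=\hat\tau_1$. On $\{T_1>\hat\tau\}$ we would have
\[
Y_{\hat\tau}=\E[G_{T_1}B_{T_1}|\F_{\hat\tau}]\le B_{\hat\tau}\E[V_{T_1}|\F_{\hat\tau}]<B_{\hat\tau}V_{\hat\tau}=G_{\hat\tau}B_{\hat\tau},
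\]
which is impossible.
\end{proof}

\section{Comparison of two equilibria}\label{sec:comp}

In this section we assume that either $(p_1,p_2)=(p'_1,p'_2)$ or both costs are known. In both cases $A\ge A'$ implies $\vt\le\vt'$.

\subsection{Ratio processes}
Define
\[
\alpha:=\frac{A}{A'},\qquad \beta:=\frac{B}{B'},\qquad R:=\frac{N-(\vt'-\vt)DB}{N'}.
\]
For known costs, $R$ is the ratio of Player 1's values in the two equilibria. We write $H,H',S$ for the counterparts of $N,N',R$ for Player 2. Exchanging the players exchanges $(\alpha,R)$ and $(\beta,S)$. All these processes are continuous semimartingales. For $c\ge0$ let
\[
Z^c:=N'(R-1-c).
\]
This process is of class (D) and vanishes at infinity. Below, $c$ may be bounded and $\F_\zeta$-measurable, and statements about an interval $[\zeta,\eta]$ may be restricted to an event in $\F_\zeta$.

\begin{lemma}\label{lem:R}
Let $\zeta\le\eta$ be stopping times.
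\begin{itemize}
\item[(i)] $R\le\beta$ on $\supp\ud A$, and $R\ge\beta$ on $\supp\ud A'$. In particular $(R-\beta)\,\ud\alpha\ge0$.
\item[(ii)] On $\{\alpha>1\}$ we have
\begin{equation}\label{eq:Z}
\ud Z^c=\ud(\text{martingale})+(1+c)\,\ud\Lambda'-(\vt'-\vt)\,\ud(DB)+DB'(1+c-\beta)\,\ud\vt'.
\end{equation}
Hence $Z^c$ is a submartingale on $[\zeta,\eta]$ if $\alpha>1$ on $(\zeta,\eta)$ and $\beta\le1+c$ on $(\zeta,\eta)\cap\supp\ud A'$.
\item[(iii)] If $R_\zeta=1+c$, and if $\alpha>1$ and $R\le1+c$ on $(\zeta,\eta)$, then $R=1+c$ and $(\vt'-\vt)\,\ud(DB)=0$ on $(\zeta,\eta)$.
\item[(iv)] From time $T_2$ on we have $\beta\le1$, and $R\le1$ whenever $\alpha\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:N}(i), the numerator of $R$ is at least $G(\vt')B$, with equality on $\supp\ud A$. The denominator is at least $G(\vt')B'$, with equality on $\supp\ud A'$. This gives (i).

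For (ii), apply Proposition~\ref{prop:N}(ii) to $N$ and $N'$. The terms in $\ud\vt$ cancel, and $\ud\Lambda=0$ on $\{\alpha>1\}$ because $A>1$ there. Note that $\vt'\ge\vt$ on this set and that $\ud\vt'$ is carried by $\supp\ud A'$.

In (iii) we have $\beta\le R\le1+c$ on $\supp\ud A'$. So $Z^c$ is a non-positive submartingale which starts from zero. It therefore vanishes, and so does each of the non-negative drift terms in \eqref{eq:Z}.

After $T_2$ we have $B=1\le B'$. If $\alpha\ge1$, then by \eqref{eq:bounds}
\[
N=V(\vt)\le V(\vt')+(\vt'-\vt)D\le N'+(\vt'-\vt)D,
\]
which proves (iv).
\end{proof}

\subsection{A supermartingale}
The following proposition combines the optimality conditions of the two players.

\begin{proposition}\label{prop:Theta}
Let $M>0$ be a constant and $\zeta$ a stopping time. Let $W^1,W^2>0$ and $\rho,\sigma$ be continuous semimartingales, and let $u,v$ be continuous adapted processes of finite variation. Suppose that on $[\zeta,\infty)$:
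\begin{itemize}
\item[(a)] $u\rho<M$, $v\sigma<M$ and $uv<M$;
\item[(b)] $(\rho-v)\,\ud u\ge0$ and $(\sigma-u)\,\ud v\ge0$;
\item[(c)] $M\,\ud W^1-u\,\ud(W^1\rho)$ and $M\,\ud W^2-v\,\ud(W^2\sigma)$ are differentials of local supermartingales.
\end{itemize}
Then the process
\[
\Theta:=\left(W^1W^2\,\frac{(M-u\rho)(M-v\sigma)}{M-uv}\right)^{1/2}
\]
satisfies $\E[\Theta_\eta1_{\{\eta<\infty\}}|\F_\zeta]\le\Theta_\zeta$ on $\{\zeta<\infty\}$, for every stopping time $\eta\ge\zeta$.
\end{proposition}

\begin{proof}
Put $I^1:=\int_\zeta^\cdot\rho\,\ud u/(M-u\rho)$ and $X^1:=W^1(M-u\rho)e^{I^1}$. Then
\[
\ud X^1=e^{I^1}\big(M\,\ud W^1-u\,\ud(W^1\rho)\big),
\]
so $X^1$ is a positive local supermartingale. Define $I^2$ and $X^2$ in the same way for $(W^2,v,\sigma)$. We have $\Theta^2=X^1X^2e^{-F}$ with $F:=I^1+I^2+\log(M-uv)$, and
\[
\ud F=\frac{M(\rho-v)\,\ud u}{(M-u\rho)(M-uv)}+\frac{M(\sigma-u)\,\ud v}{(M-v\sigma)(M-uv)}\ge0.
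\]
The claim follows from the conditional Cauchy--Schwarz inequality and optional sampling.
\end{proof}

\subsection{The comparison principle}

\begin{theorem}\label{thm:comp}
\begin{itemize}
\item[(i)] Almost surely, at all times, $\alpha>1$ implies $R\le\beta\vee1$.
\item[(ii)] If $\alpha>1$ and $R\ge\beta>1$ at a stopping time $\zeta$, then $R=\beta=\beta_\zeta$ from $\zeta$ until $\alpha$ returns to $1$.
\end{itemize}
The same holds with the players exchanged.
\end{theorem}

\begin{proof}
Put
\[
u:=(\alpha-1)^+,\qquad v:=(\beta-1)^+,\qquad\rho:=(R-1)^+,\qquad\sigma:=(S-1)^+.
\]
By Lemma~\ref{lem:R}(i), these processes satisfy condition (b) of Proposition~\ref{prop:Theta}. More precisely, $A$ is constant on intervals where $\rho>v$, and $A'$ is constant on intervals where $\rho<v$. The same holds for $B,B'$ with $(\sigma,u)$ in place of $(\rho,v)$.

Call a finite time a \emph{corner} if at that time $\rho\ge v>0$ and $\sigma\ge u>0$. Let $m\in[0,ab]$ be the smallest constant such that, almost surely, $uv\le m$ at all corners. We show that $m=0$. Statements (i) and (ii) are then contained in Steps 1 and 2, respectively.
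\smallskip

\emph{Step 1}. (A first bound.) We claim that at all times
\begin{equation}\label{eq:step1}
u\rho\le m\vee uv\qquad\text{and}\qquad v\sigma\le m\vee uv.
\end{equation}
Suppose that the first bound fails. By continuity there are constants $t$ and $c>0$ such that the event $\{v_t<c<\rho_t,\ cu_t>m\}$ has positive probability. On this event let $\eta$ be the first time after $t$ at which $v\ge c$ or $\rho\le c$. Before $\eta$ we have $\rho>c>v$, so $u$ does not decrease. By Lemma~\ref{lem:R}(ii), $Z^c$ is a submartingale on $[t,\eta]$, and $Z^c_t>0$.

With positive probability, therefore, $\eta<\infty$ and $\rho_\eta>c$. Then $v$ has reached $c$ from below at $\eta$, so $\eta\in\supp\ud B'$ and $\sigma_\eta\ge u_\eta$. Thus $\eta$ is a corner with $u_\eta v_\eta\ge cu_t>m$, a contradiction. The second bound is symmetric.
\smallskip

\emph{Step 2}. (Excursions of $uv$ above $m$.) Let $\zeta$ be a stopping time at which $uv>m$ and $\rho\ge v$. Put $c:=v_\zeta$ and $\eta:=\inf\{t\ge\zeta:u_tv_t\le m\}$. We claim that
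\begin{equation}\label{eq:step2}
\rho=v=c\qquad\text{and}\qquad v\sigma\le m\qquad\text{on $[\zeta,\eta)$.}
\end{equation}
By \eqref{eq:step1} we have $\rho_\zeta=c$. Since $\zeta$ is not a corner, $\sigma_\zeta<u_\zeta$. Let $\tilde\eta:=\eta\wedge\inf\{t\ge\zeta:\sigma_t\ge u_t\}$. On $[\zeta,\tilde\eta)$ the process $B'$ is constant, so $v\le c$, and \eqref{eq:step1} gives $\rho\le v\le c$. Lemma~\ref{lem:R}(iii) now yields $\rho=c$, and hence $v=c$. If $\tilde\eta<\eta$, then $\tilde\eta$ is a corner with $uv>m$. So $\tilde\eta=\eta$.

On $[\zeta,\eta)$ we have $\beta>1$ and $B'$ is constant. By Lemma~\ref{lem:R}(ii) for Player 2, the process $H'(S-1-m/c)$ is a submartingale on $[\zeta,\eta]$. It is non-positive at $\eta$, by \eqref{eq:step1} if $\eta<\infty$ and because it vanishes at infinity otherwise. It is therefore non-positive throughout, and \eqref{eq:step2} follows.
\smallskip

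\emph{Step 3}. (Truncation.) Suppose that $m>0$, and let $\varepsilon\in(0,m)$. Let $\zeta$ be the first time at which $\rho\ge v$, $\sigma\ge u$ and $uv\ge m-\varepsilon$. The event $\{\zeta<\infty\}$ has positive probability, and we work on it. There $\zeta$ is a corner, so $u_\zeta v_\zeta\le m$.

Starting from $\eta_0:=\zeta$, let $\zeta_k$ be the first time after $\eta_{k-1}$ at which $uv=m+\varepsilon$, and let $\eta_k$ be the next time at which $uv=m$. By continuity, only finitely many of these times fall in any bounded interval. The time $\zeta_k$ belongs to $\supp\ud A'$ or to $\supp\ud B'$, so $\rho\ge v$ or $\sigma\ge u$ at $\zeta_k$. In the first case \eqref{eq:step2} holds on $[\zeta_k,\eta_k)$, and on that interval we put
\[
\hat u:=u\wedge\frac{m+\varepsilon}{v},\qquad \hat v:=v.
\]
In the second case we exchange the roles of $u$ and $v$. Outside these intervals we put $(\hat u,\hat v):=(u,v)$. The processes $\hat u\le u$ and $\hat v\le v$ are continuous, adapted and of finite variation.

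We check the hypotheses of Proposition~\ref{prop:Theta} for $(\hat u,\hat v,\rho,\sigma)$, with $W^1=N'$, $W^2=H'$ and $M=m+2\varepsilon$. By \eqref{eq:step1} and \eqref{eq:step2}, the products $\hat u\rho$, $\hat v\sigma$ and $\hat u\hat v$ are at most $m+\varepsilon$, which gives (a). Condition (b) is known outside the intervals $[\zeta_k,\eta_k)$. Inside them both expressions vanish: in the first case $\rho=\hat v$ and $\hat v$ is constant, and the second case is symmetric.

For (c), note that $N'\rho=(Z^0)^+$ and that $\hat u>0$ implies $\alpha>1$. We use Tanaka's formula, \eqref{eq:Z} and Proposition~\ref{prop:N}(ii). They show that the finite variation part of $M\,\ud N'-\hat u\,\ud(N'\rho)$ is at most
\[
-DB'\big(M-\hat u\,1_{\{R>1\}}(\beta-1)\big)\,\ud\vt'.
\]
On $\supp\ud\vt'$ we have $\beta\le R$, so the bracket is at least $M-\hat u\rho>0$. The argument for Player 2 is the same.
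\smallskip

\emph{Step 4}. (Conclusion.) Let $T:=T_1\wedge T_2$. By Lemma~\ref{lem:R}(iv) and its counterpart for Player 2, we have $u\rho=v\sigma=uv=0$ from time $T$ on. Hence $\zeta<T$, and $\Theta_T^2=MN'_TH'_T$ on $\{T<\infty\}$. At $\zeta$ both $u\rho$ and $v\sigma$ are at least $uv\ge m-\varepsilon$, so $\Theta_\zeta^2\le3\varepsilon N'_\zeta H'_\zeta$. Proposition~\ref{prop:Theta} gives
\begin{equation}\label{eq:key}
\sqrt m\;\E\Big[\sqrt{N'_TH'_T}\,\Big|\,\F_\zeta\Big]\le\sqrt{3\varepsilon N'_\zeta H'_\zeta}.
\end{equation}

Let $U:=V^1(\theta_1^+)$. Since $T\le\hat\tau_1\wedge\hat\tau_2$ by Proposition~\ref{prop:N}(iii), Assumption~\ref{ass}(i) and \eqref{eq:bounds} give
\[
K^{-1/2}\,U\le\sqrt{N'H'}\le K\sqrt{a'b'}\;U\qquad\text{on $[0,T]$.}
\]
Moreover, $Y(\theta_1^+)$ is a martingale on $[0,T]$ and lies between $U$ and $bU$. Hence $\E[U_T|\F_\zeta]\ge U_\zeta/b>0$. Substituting in \eqref{eq:key} we obtain
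\[
m\le3K^3a'b'b^2\,\varepsilon,
\]
which is false for small $\varepsilon$. Therefore $m=0$.
\end{proof}

\section{Uniqueness of Nash equilibria}\label{sec:NE}

\subsection{Private costs}

\begin{theorem}\label{thm:private}
Suppose that $\mu_1$ and $\mu_2$ have no atoms, and that $D^1$ and $D^2$ are strictly decreasing in the original clock. Then there is at most one Nash equilibrium, up to null sets. In it, for almost every cost, the stopping time does not depend on the randomisation $z$.
\end{theorem}

\begin{proof}
Take two equilibria of the same game, so that $\alpha_0=\beta_0=1$. On $\{\alpha>1\}$ we now have $\vt'>\vt$, and $DB$ is strictly decreasing except during pauses. Lemma~\ref{lem:R}(iii) therefore has the following consequence.
\begin{itemize}
\item[($*$)] Suppose that $\alpha>1$ and $R=1+c\ge1$ at a stopping time $\zeta$, and that $R\le1+c$ until $\alpha$ returns to $1$. Then this return takes place within a pause that contains $\zeta$.
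\end{itemize}
During a pause $A$ and $A'$ are affine, so $\alpha$ is monotone. We show in three steps that $\alpha\equiv\beta\equiv1$.
\smallskip

\emph{Step 1}. (The ratios are never both above $1$, nor both below $1$.) For $\varepsilon>0$ let
\[
\zeta:=\inf\{t:(\alpha_t-1)^+(\beta_t-1)^+>\varepsilon\}.
\]
If $\zeta<\infty$, then $\zeta$ belongs to $\supp\ud A'$ or to $\supp\ud B'$. By symmetry consider the first case, in which $R_\zeta\ge\beta_\zeta$. By Theorem~\ref{thm:comp}(ii), $R$ and $\beta$ stay equal to $\beta_\zeta$ until $\alpha$ returns to $1$. As $\beta$ is constant, $\alpha$ must first rise above $\alpha_\zeta$ and then fall to $1$. By ($*$) this happens within one pause, which is impossible. So $\zeta=\infty$. Exchanging the two equilibria gives the other half of the claim.
\smallskip

\emph{Step 2}. (The ratios are never on opposite sides of $1$.) Let $S^*$ be defined like $S$, but with the two equilibria exchanged. By Lemma~\ref{lem:R}(i), $S^*\ge1/\alpha$ on $\supp\ud B$ and $S^*\le1/\alpha$ on $\supp\ud B'$. By Step 1 and Theorem~\ref{thm:comp}(i),
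\begin{equation}\label{eq:signs}
\beta\le1\ \text{ and }\ R\le1\quad\text{on }\{\alpha>1\},\qquad \alpha\ge1\ \text{ and }\ S^*\le1\quad\text{on }\{\beta<1\}.
\end{equation}
We apply Proposition~\ref{prop:Theta} from time zero, with an arbitrary $M>0$ and
\[
W^1=N',\quad W^2=H,\quad u=(1-1/\alpha)^+,\quad v=-(1-\beta)^+,\quad\rho=R-1,\quad\sigma=1-S^*.
\]
By \eqref{eq:signs} the products $u\rho$, $v\sigma$ and $uv$ are non-positive, so (a) holds. The measure $\ud u$ is carried by $\{\alpha>1\}$, where $\rho-v=R-\beta$. The measure $\ud v$ is carried by $\{\beta<1\}$, where $\sigma-u=1/\alpha-S^*$. This gives (b).

For (c), recall that $N'$ and $H$ are supermartingales. By \eqref{eq:Z} and \eqref{eq:signs}, the process $N'\rho=Z^0$ has non-negative drift on $\{u>0\}$. In the same way $H(S^*-1)=-H\sigma$ has non-negative drift on $\{v<0\}$. So (c) holds.

It follows that $\E[\Theta_t]\le(MN'_0H_0)^{1/2}$ for each $t$. On $\{\alpha_t>1>\beta_t\}$ we have $\Theta_t^2\to N'_tH_t|\rho_t\sigma_t|$ as $M\downarrow0$. By Fatou's lemma, $R_t=1$ or $S^*_t=1$ almost surely on this event.

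Suppose that $R_t=1$. By \eqref{eq:signs} and ($*$), $\alpha$ returns to $1$ within a pause that contains $t$. But $R>\beta$ just after $t$, so $A$ is constant there, and hence on the whole pause. Then $\alpha$ cannot fall, a contradiction. The case $S^*_t=1$ is the same with both the players and the equilibria exchanged. Thus $\alpha>1>\beta$ never occurs, and by symmetry neither does $\beta>1>\alpha$.
\smallskip

\emph{Step 3}. (Conclusion.) We now know that $\beta=1$ and $R\le1$ on $\{\alpha>1\}$. Let $\zeta:=\inf\{t:\alpha_t>1+\varepsilon\}$. If $\zeta<\infty$, then $\zeta\in\supp\ud A'$, so $R_\zeta=1$. By ($*$), $\alpha$ rises above $1+\varepsilon$ and falls back to $1$ within one pause, which is impossible. Hence $\alpha\le1$, and by symmetry $\alpha\equiv\beta\equiv1$. The two equilibria therefore have the same processes $\Gamma^1$ and $\Gamma^2$.

It remains to show that best replies are unique, for which we return to the original clock. The function $\pi_1$ is convex, and each best reply $\tau$ for the cost $\theta$ gives the subgradient $-\E[D_\tau\tilde B_\tau]/b$ at $\theta$. If $\tau$ and $\tilde\tau$ are best replies, then so are $\tau\wedge\tilde\tau$ and $\tau\vee\tilde\tau$, because the two pairs have the same total payoff. At a point where $\pi_1$ is differentiable, these last two times give the same mean of $D\tilde B$. Since $D\tilde B$ is strictly decreasing, $\tau=\tilde\tau$. The points of non-differentiability are countable, hence $\mu_1$-null. The same argument applies to Player 2.
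\end{proof}

\subsection{Known costs}
We now fix the payoff processes and vary $(p_1,p_2)$ among the pairs that satisfy Assumption~\ref{ass}(ii).

\begin{theorem}\label{thm:known}
Suppose that both costs are known.
\begin{itemize}
\item[(i)] Let $\pi_1$ and $\pi_1'$ be Player 1's payoffs in arbitrary Nash equilibria for $(p_1,p_2)$ and $(p'_1,p'_2)$. If $p_1>p'_1$, then
\[
\pi_1\le\pi'_1\max\Big\{1,\frac{1-p_2}{1-p'_2}\Big\}.
\]
The same holds with the players exchanged.
\item[(ii)] There are countable sets $E_1,E_2\subset(0,1)$ such that, if $p_i\notin E_i$, all Nash equilibria for $(p_1,p_2)$ give Player $i$ the same payoff.
\item[(iii)] Along any sequence of Nash equilibria with $(p_1,p_2)\to(1,1)$ the payoffs converge, and the limit is the same for all such sequences.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We have $\alpha_0=a/a'>1$ and $\beta_0=b/b'$, and $R_0=b\pi_1/(b'\pi'_1)$ by \eqref{eq:opt}. The claim is Theorem~\ref{thm:comp}(i) at time zero.

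(ii) Let $E_1$ be the set of those $p_1$ for which, for some $p_2$, two equilibria give Player 1 different payoffs $\underline\pi<\overline\pi$. To each such $p_1$ assign positive rationals $(w,\ell,\kappa)$ with $\kappa>1$ and
\[
\kappa\underline\pi<w<\overline\pi,\qquad \ell<1-p_2<\kappa\ell.
\]
If $p_1>p'_1$ were assigned the same triple, (i) would give $w<\overline\pi\le\kappa\underline\pi'<w$. So the assignment is injective and $E_1$ is countable. The same argument gives $E_2$.

(iii) Let $\pi_i^n$ be the payoffs along such a sequence. For each $k$ and all large $n$, both probabilities at index $n$ exceed those at index $k$, so $\pi_i^n\le\pi_i^k$ by (i). Hence $\pi_i^n\to\inf_k\pi_i^k$. Interlacing two sequences shows that their limits agree.
\end{proof}

\subsection{Comments and examples}

\subsubsection*{The game with a common payoff}
Consider the game in \cite{DE}, with a continuous filtration, $e^{-rt}g(X_t)\to0$ and $p_1,p_2<1$. Let $V(x)$ be the single-player value and suppose that $g(x)<(1-p_1\wedge p_2)V(x)$. The equilibrium constructed in \cite[Theorem 5.1]{DE} pays $(1-p_1\wedge p_2)V(x)$ to both players. This is continuous in $(p_1,p_2)$. Applying Theorem~\ref{thm:known}(i) with $p_i\pm\delta$ and letting $\delta\downarrow0$, we find that \emph{every} Nash equilibrium has these payoffs, with no exceptional values.

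It is observed in \cite{DE} that, in that equilibrium, one of the players loses nothing by revealing her presence. Theorem~\ref{thm:known}(i) shows that, in general, no player gains when her rival becomes more convinced that she exists. Part (iii) contrasts with reputation effects in wars of attrition, where the ratio of two small prior probabilities can decide the outcome \cite{KW}.

\subsubsection*{Exceptional values occur}
Let $h(t)=(t-2)^+$ for $t\le3$ and $h(t)=e^{3-t}$ for $t\ge3$. For a constant $k\in(0,1)$ put
\[
G^1_t=h(t)+k(1-|t-1|)^+,\qquad G^2_t=h(t).
\]
Then $V^1=V^2$ and Assumption~\ref{ass} holds. Take $p_2=1-k<p_1$ and any $w\in[(1-p_1)/k,1]$.

Let Player 1's survival probability $1-p_1\Gamma^1$ drop to $w$ at time $1$. On $[2,3)$ let the survival probabilities of Players 1 and 2 be $w(1\wedge k/h)$ and $1\wedge k/h$. At time $3$ Player 1 stops if she has not yet done so. Player 1 earns $k$ at each time that she uses, and no more at any other time. The same holds for Player 2 with $wk$ in place of $k$. So this is an equilibrium, and Player 2's payoff can be any number in $[1-p_1,k]$. Thus $1-k\in E_2$.

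\subsubsection*{Comparability is needed}
Let $W$ be a Brownian motion started from zero, let $\eta$ be its exit time from $(-1,1)$, and let $\varphi(t)=1-e^{-t}$. Put
\[
G^1_t=\tfrac12\varphi(t\wedge\eta)\,e^{-(t-\eta)^+}(1+W_{t\wedge\eta}),\qquad
G^2_t=\tfrac12\varphi(t\wedge\eta)\,e^{-(t-\eta)^+}(1-W_{t\wedge\eta}).
\]
Assumption~\ref{ass}(ii) holds. Assumption~\ref{ass}(i) fails, since one of the two values tends to zero at $\eta$ and the other does not.

Given $(p_1,p_2)$, choose any $t_0$ with $\varphi(t_0)\ge1-p_1\wedge p_2$. Before $\eta$ let both survival probabilities equal $\varphi(t\wedge t_0)/\varphi(t)$. At $\eta$ the player whose payoff is positive stops, and the other one never stops. On paths where it is positive, the payoff of Player 1 from stopping at $t$ is
\[
\tfrac12\varphi(t\wedge\eta\wedge t_0)\,e^{-(t-\eta)^+}(1+W_{t\wedge\eta}),
\]
and on the remaining paths both quantities are zero. This process is a submartingale up to $t_0\wedge\eta$, then a martingale up to $\eta$, and non-increasing afterwards. All the times she uses are therefore optimal, and likewise for Player 2. Each player earns $\E[\varphi(\eta\wedge t_0)]/2$, which is strictly increasing in $t_0$. Hence there is a continuum of equilibrium payoffs for every $(p_1,p_2)\in(0,1)^2$.

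\subsubsection*{Heuristics for Proposition~\ref{prop:Theta}}
Suppose that $\rho$ and $\sigma$ were martingales under a single measure. Then condition (b) would make $u\rho+v\sigma-uv$ a submartingale. It vanishes at the end of the game, whereas it is positive at a corner. This is the familiar monotonicity argument for forward-backward systems \cite{HP}.

In our game $R$ is related to the measure with density proportional to $N'$, and $S$ to the one with density proportional to $H'$, so the sum has a drift of unknown sign. For large $M$ the fraction in $\Theta$ is approximately $M-(u\rho+v\sigma-uv)$. Its product form allows each factor to be estimated under its own measure, at the price of a constant. That constant is harmless when $M$ is close to the supremum $m$, and comparability is used only to bound it. The factorisation relies on there being two players.

\section{Real options with stochastic volatility}\label{sec:real}

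We close with an asymmetric, non-Markovian version of the real option games in \cite{DE} and \cite{LP}. Let the filtration be generated by a $d$-dimensional Brownian motion $W$, and let the value of a project follow
\[
\ud X_t=X_t\big(\lambda_t\,\ud t+\Sigma_t\cdot\ud W_t\big),\qquad X_0=x>0.
\]
Here $\lambda$ and $\Sigma$ are arbitrary progressively measurable processes with
\[
-C\le\lambda_t\le r-\delta,\qquad C^{-1}\le|\Sigma_t|\le C,
\]
for positive constants $r$, $\delta$ and $C$. Firm $i$ has productivity $k_i>0$ and a sunk cost $\theta\in[\theta_i^-,\theta_i^+]\subset(0,\infty)$, so that
\[
G^i_t(\theta)=e^{-rt}(k_iX_t-\theta).
\]
We suppose that $k_ix\le\theta_i^-$ for at least one firm.

\begin{proposition}
This game satisfies the conditions of Section~\ref{sec:setup} for all $(p_1,p_2)\in(0,1)^2$. Consequently it has at most one Nash equilibrium if both cost distributions are atomless, and Theorem~\ref{thm:known} applies if both costs are known.
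\end{proposition}

\begin{proof}
The process $e^{-(r-\delta)t}X_t$ is a positive supermartingale, so $e^{-rt}X_t\to0$. For small $\varepsilon>0$ the process $(e^{-rt}X_t)^{1+\varepsilon}$ is also a supermartingale, and the maximal inequality gives $\E[\sup_te^{-rt}X_t]<\infty$.

The drift of $\log X$ is bounded below, and its martingale part gains quadratic variation at least $C^{-2}$ per unit of time. By the Dambis--Dubins--Schwarz theorem, for each $\ell>1$ there is a constant $c_\ell>0$ with the following property. Given $\F_t$, the process $X$ reaches $\ell X_t$ during $[t,t+1]$ with probability at least $c_\ell$. In particular all single-player values are strictly positive, and Assumption~\ref{ass}(ii) holds.

Choose $\ell>1$ so large that $k_j\ell\,\theta_i^-/k_i\ge2\theta_j^+$ for all $i,j$. On $\{G^i_t(\theta_i^-)>0\}$, stopping when $X$ reaches $\ell X_t$ shows that
\[
V^j_t(\theta_j^+)\ge\tfrac12c_\ell\, e^{-r(t+1)}k_j\ell X_t\ge K^{-1}G^i_t(\theta_i^-)
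\]
for a suitable constant $K$. So the positive supermartingale $KV^j(\theta_j^+)$ dominates $G^i(\theta_i^-)$, and hence also its Snell envelope $V^i(\theta_i^-)$. This is Assumption~\ref{ass}(i).
\end{proof}

The players need not want the project to move in the same direction. Consider the put-against-call game of \cite{EW}, with ties split evenly. Here $X$ is a geometric Brownian motion with drift less than $r$, started between the strikes $K_1<K_2$, and the payoffs are $e^{-rt}(K_1-X_t)^+$ and $e^{-rt}(X_t-K_2)^+$. Up to $\hat\tau_1\wedge\hat\tau_2$ the process $X$ stays in the compact interval between the two single-player thresholds. On that interval both value functions are continuous and positive. Assumption~\ref{ass} therefore holds, and Theorem~\ref{thm:known} applies, although no explicit equilibrium is available.

\begin{thebibliography}{99}

\bibitem{BM} C.~Bobtcheff and T.~Mariotti. Potential competition in preemption games. \emph{Games Econom. Behav.} 75 (2012), 53--66.

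\bibitem{CO} S.~Christensen and F.~Oli\'u. Symmetric multiplayer preemption games for diffusions with absolutely continuous and singular stopping. arXiv:2612.01589 (2026).

\bibitem{DE} T.~De Angelis and E.~Ekstr\"om. Playing with ghosts in a Dynkin game. \emph{Stochastic Process. Appl.} 130 (2020), 6133--6156. arXiv:1905.06564.

\bibitem{DMP} T.~De Angelis, N.~Merkulov and J.~Palczewski. On the value of non-Markovian Dynkin games with partial and asymmetric information. \emph{Ann. Appl. Probab.} 32 (2022), 1774--1813.

\bibitem{D} E.~B.~Dynkin. Game variant of a problem on optimal stopping. \emph{Soviet Math. Dokl.} 10 (1969), 270--274.

\bibitem{ELO} E.~Ekstr\"om, K.~Lindensj\"o and M.~Olofsson. How to detect a salami slicer: a stochastic controller-and-stopper game with unknown competition. \emph{SIAM J. Control Optim.} 60 (2022), 545--574.

\bibitem{EMO} E.~Ekstr\"om, A.~Milazzo and M.~Olofsson. The de Finetti problem with unknown competition. arXiv:2204.07016 (2022).

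\bibitem{EW} E.~Ekstr\"om and Y.~Wang. Dynkin ghost games with asymmetry and consolation. arXiv:2411.04802 (2024).

\bibitem{FT} D.~Fudenberg and J.~Tirole. Preemption and rent equalization in the adoption of new technology. \emph{Rev. Econom. Stud.} 52 (1985), 383--401.

\bibitem{HP} Y.~Hu and S.~Peng. Solution of forward-backward stochastic differential equations. \emph{Probab. Theory Related Fields} 103 (1995), 273--283.

\bibitem{KS} I.~Karatzas and S.~E.~Shreve. \emph{Methods of Mathematical Finance}. Springer, 1998.

\bibitem{KW} D.~M.~Kreps and R.~Wilson. Reputation and imperfect information. \emph{J. Econom. Theory} 27 (1982), 253--279.

\bibitem{KM} H.~J.~Kushner and L.~F.~Martins. Numerical methods for stochastic singular control problems. \emph{SIAM J. Control Optim.} 29 (1991), 1443--1475.

\bibitem{KP} H.~D.~Kwon and J.~Palczewski. Exit game with private information. \emph{Math. Oper. Res.} (2024), doi:10.1287/moor.2022.0285.

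\bibitem{LP} B.~Lambrecht and W.~Perraudin. Real options and preemption under incomplete information. \emph{J. Econom. Dynam. Control} 27 (2003), 619--643.

\bibitem{Le1} B.~Lebrun. First price auctions in the asymmetric $N$ bidder case. \emph{Internat. Econom. Rev.} 40 (1999), 125--142.

\bibitem{Le2} B.~Lebrun. Uniqueness of the equilibrium in first-price auctions. \emph{Games Econom. Behav.} 55 (2006), 131--151.

\bibitem{LiP} A.~Lizzeri and N.~Persico. Uniqueness and existence of equilibrium in auctions with a reserve price. \emph{Games Econom. Behav.} 30 (2000), 83--114.

\bibitem{MR} E.~Maskin and J.~Riley. Uniqueness of equilibrium in sealed high-bid auctions. \emph{Games Econom. Behav.} 45 (2003), 395--409.

\bibitem{RS} F.~Riedel and J.-H.~Steg. Subgame-perfect equilibria in stochastic timing games. \emph{J. Math. Econom.} 72 (2017), 36--50.

\end{thebibliography}

\end{document}
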